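# Cosmetic surgery and non-separating two-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the cosmetic surgery conjecture and the oriented knot complement conjecture for every knot in a rational homology sphere that has a surgery containing a non-separating two-sphere. The main step transplants a rank count of Hom and Lidman to framed instanton homology, where it produces a non-nilpotent operator. A cosmetic surgery would force that operator to be nilpotent.

## 1. Introduction

Manifolds are oriented, and ≅ means orientation-preserving homeomorphism. If X has torus boundary, X(r) denotes its Dehn filling along the slope r.

Let X be irreducible and not a solid torus. The *cosmetic surgery conjecture* [Ki, Problem 1.81(A)] predicts that inequivalent slopes r, r′ never satisfy X(r) ≅ X(r′). The *oriented knot complement conjecture* [Ki, Problem 1.81(D)] predicts that a knot with such an exterior is determined by its oriented complement.

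**Theorem 1.** *Let K be a knot in a rational homology sphere whose exterior X is irreducible and not a solid torus. Suppose some surgery on K contains a non-separating two-sphere. Then X(r) ≅ X(r′) only if r = r′. In particular, K is determined by its oriented complement.*

Equivalently, the cosmetic surgery conjecture holds for all knots of winding number w ≠ 0 in N # (S¹×S²), for every rational homology sphere N.

For w = 1 the Alexander polynomial is trivial and the Heegaard Floer rank of p/q-surgery is independent of q, so the usual obstructions are silent. Removing this case yields a statement about all knots. Write h(Y) for the dimension of ĤF(Y; 𝔽₂).

**Corollary 2.** *Let K be any nontrivial knot in an integral homology sphere Y. If p/q is one of two distinct slopes giving the same oriented manifold Z, then ⌊|q/p|⌋ ≤ h(Y) + h(Z) + 1.*

### Previous results

For knots in S³, the knot complement conjecture is the theorem of Gordon and Luecke [GL]. Daemi, Lidman and Miller Eismeier [DLM] used the Chern–Simons filtration to reduce the cosmetic surgery conjecture in S³ to the slopes ±2. A proof of the full conjecture in S³ appears in the recent preprint [OAI]. The paper [DLM] also contains results on knots in S¹×S², and I claim no priority for the case N = S³.

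The knot complement conjecture is also known in the following cases:

* null-homologous knots in L-spaces (Gainullin [Ga]);
* null-homotopic knots (see the account in [Le, §1.2]);
* knots in elliptic manifolds, and knots whose homology class is nonzero and isotropic (Lee [Le]).

Lee's last result contains the case of Theorem 1 in which w ≥ 2 and the slopes have distance one from the longitude. Gainullin also bounded the number of slopes producing a given manifold, apart from a special class of knots. Corollary 2 gives such a bound with no exceptions.

The new content of Theorem 1 is that N, the winding number and the slopes are all arbitrary. Its null-homologous knots lie outside the three cases listed above: by [HL] and [Ni], they never lie in L-spaces and are never null-homotopic. I do not prove either conjecture for general knots.

### Method

Hom and Lidman [HL] observe that a non-separating sphere kills the *twisted* Floer homology of the zero-surgery, so one surgery map is an isomorphism. The *untwisted* homology is known by the Künneth formula, and this determines the rank of a second surgery map.

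In instanton homology these two maps, F₀ and F₁, come from two bundles on one cobordism. Their rank count shows that F₀⁻¹F₁ is not nilpotent. The same sphere shows that the second bundle has no flat connection, so a cosmetic surgery would make F₀⁻¹F₁ nilpotent. This handles w = 1 and integral slopes. Cyclic covers handle the other slopes, and classical invariants handle w ≥ 2.

The energy argument follows the idea of [DLM]. The cabling trick in Lemma 6 comes from [LPZ]. The comparison of Casson–Walker and Casson–Gordon invariants in §6 follows Boyer and Lines [BL].

## 2. Notation and the main step

Let X be as in Theorem 1, and let λ be the slope with

M := X(λ) = N # (S¹×S²).

Let S be the non-separating sphere, J the core of the filling, and w = |J·S|. Since b₁(X) = 1, the manifold N is a rational homology sphere. The exact sequence

H₂(M) → H₂(M,X) → H₁(X) → H₁(M) → 0

then shows that w ≠ 0 and that λ has order w in H₁(X).

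The curve λ is a meridian of J. Choose a longitude μ of J, with the usual orientations, so that μ + nλ is the framing n. The order of H₁(X(pμ + qλ)) is a fixed multiple of |p| when p ≠ 0. So a counterexample to Theorem 1 would have the form

(1)  X(r) ≅ X(r′),  r = pμ + qλ,  r′ = pμ + q′λ,  p ≥ 1,  q < q′.

Our covers can have large first Betti number, so we state the main step with no restriction on homology.

Call a pair (X, λ) *special* if:

* X is compact, connected and irreducible, with incompressible torus boundary; and
* X(λ) contains an embedded sphere meeting the core J algebraically once.

For a special pair, choose μ as above and put Yₙ = X(μ + nλ). Write Y ≺ Y′ if Y ≅ Yₙ and Y′ ≅ Yₙ′ for some special pair and some n < n′.

**Theorem 3.** *There is no cycle Z₁ ≺ Z₂ ≺ ⋯ ≺ Zₘ ≺ Z₁ with m ≥ 1. In particular, for each special pair the oriented manifolds Yₙ are pairwise distinct.*

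## 3. Instanton homology

We use framed instanton homology I^#(Y, ω) over ℚ, where the 1-cycle ω is dual to w₂ of the bundle [Sc]. We omit ω when it is empty. This group is defined using an admissible bundle on Y # T³, so all critical points are irreducible.

A connected cobordism W: Y → Y′ with a closed surface ν in its interior induces a map

I^#(W, ν): I^#(Y) → I^#(Y′).

These maps are functorial up to sign. We suppress the framed arc joining the basepoints; for handle attachments it is a product arc. We use the following known facts.

**(I1) Floer's exact triangle** [Sc, Theorem 2.1 and §§3, 7]. Let K ⊂ Y be null-homologous, with meridian m. Let W be the trace of (−1)-surgery, and let Σ ⊂ W be a capped-off Seifert surface. There are exact triangles

I^#(Y) → I^#(Y₋₁(K)) → I^#(Y₀(K), m) → I^#(Y),

I^#(Y) → I^#(Y₋₁(K)) → I^#(Y₀(K)) → I^#(Y),

whose first maps are I^#(W) and I^#(W, Σ), respectively. The second triangle is the first with all bundles twisted along m. Note that m×[0,1] and Σ are dual to the same class in H²(W; ℤ/2).

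**(I2) Spheres.** If ω meets an embedded sphere an odd number of times, there are no flat connections, so I^#(Y, ω) = 0. Also, dim I^#(N # (S¹×S²)) = 2 dim I^#(N) [Sc, §7].

**(I3) Blow-ups** (see [Sc], [BS]). Suppose W is a blow-up of W′, with exceptional (−1)-sphere e. Then I^#(W) = ±I^#(W′), and I^#(W, ν) = 0 whenever ν·e is odd.

**(I4) Ribbon cobordisms** [DLVW]. Let V: N → Y be an integral homology cobordism built from 1- and 2-handles. Let V̄: Y → N be V turned upside down, with reversed orientation. Then I^#(V̄)I^#(V) is an isomorphism.

**(I5) Non-vanishing** [KM, Theorem 7.21], [Sc, Theorem 1.3]. If Y is irreducible and ω meets a closed oriented surface an odd number of times, then I^#(Y, ω) ≠ 0.

**Lemma 4.** *Let (W, ν) be a cobordism from Y to itself with χ(W) + σ(W) = 0. Suppose some map S² → W has odd intersection with ν. Then I^#(W, ν) is nilpotent.*

*Proof.* Let W^# be the associated cobordism from Y # T³ to itself. It has the same χ and σ as W. Use the same metric and regular holonomy perturbation on both ends. For a connection A with critical limits, let κ(A) be its Chern–Weil integral, normalized to equal −p₁/4 on a closed manifold.

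On a closed four-manifold, the index is 8κ − (3/2)(χ + σ). Apply this to S¹×(Y # T³) and use additivity of the index and of κ. It follows that, for a connection B on the cylinder from a to b, the number 8κ(B) − ind B depends only on a and b, and is additive. It therefore equals f(b) − f(a) for some real function f on the finite set of critical points.

Now let A be a connection on W^# from a to b. Follow it by a connection on the cylinder from b to a, and glue the two ends together. The resulting closed manifold has χ + σ = 0. Hence

(2)  8κ(A) − ind A = f(b) − f(a).

We claim that if the perturbations are small enough, every perturbed instanton on W^# has κ > 0. Suppose not. Then there are perturbations tending to zero and solutions Aⱼ with κ(Aⱼ) ≤ 0.

On the cylindrical ends Aⱼ is a gradient trajectory of the perturbed Chern–Simons functional, so the ends contribute at least −o(1) to κ(Aⱼ). On the remaining compact part, the self-dual curvature tends to zero in L². So the whole curvature tends to zero in L² there.

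By Uhlenbeck compactness, the bundle on W^# carries a flat connection. This is impossible, because its pullback to S² has nonzero w₂. The claim follows.

Choose regular perturbations this small. The chain map counts instantons of index zero. By (2), its matrix entry from a to b vanishes unless f(b) > f(a). So the chain map is nilpotent. ∎

## 4. The rank count and the proof of Theorem 3

Fix a special pair (X, λ). Write M = X(λ) = N # (S¹×S²), where the given sphere S is {pt}×S². Here N is an arbitrary closed three-manifold. Put d = dim I^#(N).

Let Vₙ: N → Yₙ consist of a 1-handle with belt sphere S and an n-framed 2-handle along J. Since J·S = ±1, this is a cobordism as in (I4). Put

iₙ = I^#(Vₙ),  πₙ = I^#(V̄ₙ).

Then πₙiₙ is an isomorphism.

Let K ⊂ Yₙ be a copy of λ. It is isotopic to the core of the filling. It is null-homologous, its Seifert framing is the framing given by ∂X, and its zero-surgery is M. In M, its meridian is isotopic to J.

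Let Wₙ: Yₙ → Yₙ₊₁ be the trace of (−1)-surgery on K, with capped-off Seifert surface Σ. Put

F₀ = I^#(Wₙ),  F₁ = I^#(Wₙ, Σ).

**Lemma 5.** *The map F₀ is an isomorphism. Moreover,*

F₀iₙ = ±iₙ₊₁,  πₙ₊₁F₁ = 0,  ker F₁ = im iₙ.

*Proof.* By (I2), I^#(M, J) = 0. So F₀ is an isomorphism by the first triangle in (I1).

In the handle diagram of Vₙ ∪ Wₙ, the knot K is a (−1)-framed meridian of J. Blowing it down shows that Vₙ ∪ Wₙ is a blow-up of Vₙ₊₁. The exceptional sphere runs once over the handle of Wₙ, so its intersection with Σ is odd. By (I3), F₀iₙ = ±iₙ₊₁ and F₁iₙ = 0.

The two 2-handles of Wₙ ∪ V̄ₙ₊₁ are attached along parallel copies of λ, with framings −1 and 0. Their cores and the annulus between them form a (−1)-sphere having odd intersection with Σ. By (I3), πₙ₊₁F₁ = 0.

Finally, the second triangle and (I2) give

dim ker F₁ + dim coker F₁ = 2d.

The source and target of F₁ have equal dimension, because F₀ is an isomorphism. So dim ker F₁ = d. This kernel contains im iₙ, which also has dimension d. ∎

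The next lemma is an instanton version of [HL, Theorem 1.1].

**Lemma 6.** *dim I^#(Yₙ) > d.*

*Proof.* Suppose not. Then iₙ is an isomorphism, and by Lemma 5 every I^#(Yⱼ) has dimension d.

Let C be the (2, −1)-cable of K. We use Gordon's description of surgery on cables [Go, §7]:

* The (−1)-surgery on C ⊂ Yₙ is the (−1/4)-surgery on K, which is Yₙ₊₄.
* The zero-surgery Q on C is the union of X and a Seifert fibered space over the disk with two singular fibers of order two.

Both pieces of Q are irreducible with incompressible boundary, so Q is irreducible.

Let W_C be the trace of (−1)-surgery on C. Viewed in M, the knot K is an unknot. Hence so is C, and its Seifert framings in M and in Yₙ agree. Blowing down C shows that Vₙ ∪ W_C is a blow-up of a cobordism V′. This V′ consists of the same 1-handle and one 2-handle, attached along a knot homologous to J.

By (I3) and (I4), I^#(W_C)iₙ = ±I^#(V′) is injective. So I^#(W_C) is an injective map between spaces of dimension d, and is an isomorphism. The first triangle now gives I^#(Q, m) = 0, where m is the meridian of C. This contradicts (I5). ∎

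**Lemma 7.** *The endomorphism A = F₀⁻¹F₁ of I^#(Yₙ) is not nilpotent.*

*Proof.* We have ker A = im iₙ, so A ≠ 0 by Lemma 6.

Suppose Ax = iₙy. Then F₁x = ±iₙ₊₁y. Applying πₙ₊₁ gives πₙ₊₁iₙ₊₁y = 0, so y = 0. Thus im A ∩ ker A = 0, and A is injective on the nonzero invariant subspace im A. ∎

*Proof of Theorem 3.* Suppose there is a cycle. Concatenate the cobordisms Wⱼ that realize its steps, using the given homeomorphisms to identify their ends. This gives a cobordism from Z₁ to itself.

Write its first piece as Wₙ: Yₙ → Yₙ₊₁. Let Ψ: I^#(Yₙ₊₁) → I^#(Yₙ) be the map induced by the rest, with trivial bundles. By Lemma 5, Ψ is an isomorphism. Put

Θ = ΨF₀,  B = ΨF₁.

Then A = Θ⁻¹B. By the Cayley–Hamilton theorem, Θ⁻¹ is a polynomial in Θ. So for every j ≥ 1, the power Aʲ is a linear combination of words in Θ and B, each containing B at least once.

Up to sign, each such word is induced by a cobordism from Yₙ to itself. This cobordism has χ + σ = 0, since each handle contributes 1 to χ and −1 to σ. It also contains a copy of (Wₙ, Σ).

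The planar surface S ∩ X has boundary consisting of parallel copies of λ, with algebraic total ±1. Cap these off with copies of the core of the 2-handle. This gives a map S² → Wₙ whose intersection with Σ is odd.

By Lemma 4, each word is nilpotent, so it has trace zero. Hence tr(Aʲ) = 0 for all j ≥ 1. Over ℚ this makes A nilpotent, contradicting Lemma 7. ∎

## 5. Winding number one

Suppose (1) holds with w = 1. The pair (X, λ) is special, so Theorem 3 excludes p = 1. Assume p > 1.

We will pass to p-fold cyclic covers. The homeomorphism need not preserve the obvious one, and we use the sphere again to control this.

We have H₁(X) = ℤμ ⊕ T, where T = H₁(N). The groups of U(1)-characters of X(r) and X(r′) are both identified with

G = {φ: H₁(X) → U(1) : φ(μ)ᵖ = 1} = C × D.

Here C ≅ ℤ/p consists of the characters trivial on T, and D consists of those trivial on μ.

**Lemma 8.** *The set 𝒵 = {φ ∈ G : H¹(X(r); ℂ_φ) = 0} is unchanged when r is replaced by r′. It satisfies C ⊂ 𝒵 ⊂ C ∪ D.*

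*Proof.* The trivial character belongs to 𝒵 for both slopes. Let φ ≠ 1. Since π₁(M) = π₁(N) ∗ ℤ, counting cocycles and coboundaries gives

dim H¹(M; ℂ_φ) = dim Z¹(π₁(N); ℂ_φ).

If φ ∈ C, the right side is b₁(N) = 0. Otherwise π₁(N) has a nonzero coboundary, and the right side is positive.

Suppose φ(μ) ≠ 1. Then ∂X and the solid tori of the three fillings along r, r′ and λ are acyclic with coefficients in ℂ_φ. So these three fillings have the same twisted cohomology. Thus, for either slope, φ ∈ 𝒵 exactly when φ ∈ C. This proves the two inclusions.

Suppose φ(μ) = 1. Then φ ∉ C, and φ is trivial on ∂X. For any slope s, the group H¹(X(s); ℂ_φ) is the kernel of evaluation on s in H¹(X; ℂ_φ).

If this kernel vanishes for s = r, then dim H¹(X; ℂ_φ) ≤ 1. Since H¹(M; ℂ_φ) ≠ 0, the group H¹(X; ℂ_φ) is spanned by a class u with u(λ) = 0. Then u(r′) = u(r) ≠ 0, so the kernel vanishes for r′ too. The converse is symmetric. ∎

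The homeomorphism X(r) → X(r′) induces, by pullback, an automorphism θ of G preserving 𝒵. A group contained in the union of two subgroups lies in one of them. So each θⁱC either equals C or is contained in D.

Let ℓ ≥ 1 be least with θ^ℓ C = C. Choose a generator φ₀ of C, and put

ψ = φ₀ · θ(φ₀) ⋯ θ^{ℓ−1}(φ₀).

For every j, exactly one factor of θʲψ is a generator of C, and the others lie in D. So every ψⱼ = θʲψ has order p and sends μ to a primitive p-th root of unity.

Let Xⱼ → X be the p-fold cyclic cover defined by ψⱼ. Its boundary is a single torus, with basis μ̃, λ̃ projecting to pμ, λ. The manifold Xⱼ is irreducible [MSY] and has incompressible boundary.

The filling Xⱼ(λ̃) covers M, and its core is the full preimage of J. Any lift of S meets this core algebraically once. So (Xⱼ, λ̃) is special.

The corresponding covers of X(r) and X(r′) are

Zⱼ = Xⱼ(μ̃ + qλ̃)  and  Z′ⱼ = Xⱼ(μ̃ + q′λ̃).

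Since q < q′, we have Zⱼ ≺ Z′ⱼ. The homeomorphism lifts to Zⱼ₊₁ ≅ Z′ⱼ. Since θ has finite order, we obtain a cycle, contradicting Theorem 3. This proves Theorem 1 for w = 1.

## 6. Winding number at least two

Suppose (1) holds with w ≥ 2. Put k = q′ − q, and let s(q,p) denote the Dedekind sum.

### The Casson–Walker invariant

Use coefficients in ℚ[t^{±1}], corresponding to the infinite cyclic cover. Then H₁(M) = 0, the module H₂(M) is generated by S, and H₂(M,X) = ℚ[t^{±1}]/(t^w − 1). A lift of S meets each of the w lifts of J algebraically once.

So the Alexander polynomial of X is a scalar multiple of 1 + t + ⋯ + t^{w−1}. Its symmetric normalization Δ with Δ(1) = 1 has Δ″(1) = (w² − 1)/12.

Walker's surgery formula [Wk, Theorem 5.1] expresses the difference of the Casson–Walker invariants of X(r′) and X(r) as

±(s(q′,p) − s(q,p)) ± (k/(pw²))·((w² − 1)/12 + Δ″(1)).

The two signs will not matter. Since this difference vanishes,

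(3)  6p·|s(q′,p) − s(q,p)| = k(w² − 1)/w².

The left side is an integer. Hence w² divides k.

### The ρ-invariant

We use the following properties of the ρ-invariant of a U(1)-character φ.

**(R1)** If φ extends over a compact four-manifold W, then ρ(∂W, φ) = σ(W) − σ_φ(W). Up to a universal sign, ρ is the difference of the twisted and untwisted η-invariants [APS].

**(R2)** The sum R(q) of ρ over all characters of L(p,q) is ±4p·s(q,p), with sign independent of q [BL].

**(R3)** Take the boundary of the disk bundle over S² with Euler number εk, where ε = ±1. A character sending the circle fiber to e^{2πiy}, with 0 < y < 1, has ρ = ε(1 − 2ky(1 − y)) [CG, Lemma 3.1].

Let U and U′ be the solid tori of the two fillings, and form

W = (X×[0,3]) ∪ (U×[0,1]) ∪ (U′×[2,3]).

Its boundary is −X(r) ⊔ X(r′) ⊔ L, where L is the lens space made from U and U′. By Wall's non-additivity theorem [Wl], its signature ε = ±1 depends only on the cyclic order of the slopes r, r′, λ.

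Up to homotopy, W is X(r) with U′ attached along its boundary. So for any character φ of W, the group H₂(W, X(r); ℂ_φ) has dimension at most one, and it vanishes if φ is nontrivial on ∂X. Thus |σ_φ(W)| ≤ 1 always, and σ_φ(W) = 0 when φ is nontrivial on ∂X.

Since w divides k, the classes r and r′ agree in H₁(X). So X(r), X(r′) and W have the same character group G. The kernel of H₁(∂X) → H₁(X(r)) is ⟨r, wλ⟩. Hence restriction maps G onto the group

P = Hom(H₁(∂X)/⟨r, wλ⟩, U(1)),

which has order pw. We regard its elements as characters of L, and compute Σ_P = ∑_{φ∈P} ρ(L, φ) in two ways.

**First computation.** Average (R1) over G. The contributions of X(r) and X(r′) cancel, because these manifolds are homeomorphic. We obtain

(4)  Σ_P = pwε − τ,

where τ is the average of σ_φ(W) over the characters trivial on ∂X. The trivial character contributes ε to this average, so |ε − τ| < 2.

**Second computation.** Let P₀ ⊂ P be the subgroup of order p that is trivial on λ. Repeat the construction of W with X replaced by a solid torus with meridian λ. This changes neither L nor ε. Summing (R1) over P₀ gives

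(5)  ∑_{φ∈P₀} ρ(L, φ) = (p − 1)ε − δ,

where δ = ±(R(q′) − R(q)).

Let L̃ → L be the p-fold cover defined by P₀. It arises from the same construction, applied to a solid torus with meridian λ̃ and the slopes μ̃ + qλ̃ and μ̃ + q′λ̃. That four-manifold is a twice-punctured disk bundle of Euler number εk, and λ̃ is the circle fiber of L̃.

The cosets Pⱼ of P₀ are given by φ(λ) = e^{2πij/w}. All characters in Pⱼ pull back to one character ξⱼ of L̃, and the pushforward of ξⱼ is their direct sum. Additivity of η therefore gives

∑_{φ∈Pⱼ} ρ(L, φ) − ∑_{φ∈P₀} ρ(L, φ) = ρ(L̃, ξⱼ).

Now sum over j. Use (5), (R3) and the identity ∑_{j=1}^{w−1} (j/w)(1 − j/w) = (w² − 1)/(6w). With E = k(w² − 1)/(3w), the result is

(6)  Σ_P = w(p − 1)ε − wδ + ε(w − 1) − εE.

**Conclusion.** Comparing (4) and (6) gives

|wδ + εE| = |ε − τ| < 2.

By (R2) and (3), |wδ| = 2E. Since k ≥ w², it follows that

|wδ + εE| ≥ E ≥ w(w² − 1)/3 ≥ 2.

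This contradiction shows that distinct slopes give distinct oriented manifolds.

Finally, suppose another knot in the same manifold has exterior ≅ X. Its meridian corresponds to a slope on ∂X whose filling is the original manifold, so it corresponds to the meridian of K. The homeomorphism of exteriors therefore extends, taking one knot to the other. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Split off the closed prime summands of the exterior of K. By uniqueness of oriented prime decompositions, they cancel from both surgeries. The remaining irreducible piece is not a solid torus, because K is nontrivial. So Theorem 1 shows that Y₀(K) contains no non-separating sphere.

A closed three-manifold with no such sphere has nonzero totally twisted ĤF over the fraction field [AL, Theorem 1.1]. By the twisted mapping cone formula [HL, §2], there is an s for which

v + Th: 𝒜 ⊗ 𝔽₂(T) → ℬ ⊗ 𝔽₂(T)

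is not an isomorphism. Here 𝒜 = H_*(Âₛ), ℬ = ĤF(Y), and v, h are the usual maps. Put b = dim ℬ.

After reversing orientation if necessary, assume q/p ≥ 0, and put n = ⌊q/p⌋. We may assume n ≥ 1. The rational surgery formula [OS] computes a summand of ĤF(Z) as the kernel plus the cokernel of a zigzag of maps. This zigzag contains n consecutive copies of ℬ ← 𝒜 → ℬ, with maps v and h.

If v + Th is not injective, Cramer's rule gives a nonzero polynomial vector of degree at most b in its kernel. Its coefficients, placed in consecutive copies of 𝒜, form an element of the kernel of the zigzag. Shifting gives at least n − b independent such elements.

If v + Th is not surjective, there is likewise a nonzero polynomial covector of degree at most b that annihilates its image. Place its coefficients on the n − 1 interior copies of ℬ. Shifting gives at least n − 1 − b independent functionals on the cokernel.

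In both cases dim ĤF(Z) ≥ n − 1 − b. ∎
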